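# Sharp bounds on quantum gate fidelity from the laser noise spectrum alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Error budgets for laser-driven qubits rely on a weak-noise formula that is linear in the frequency-noise spectrum. Here we determine what the spectrum implies when nothing else is known about the noise. For Rabi rotations by multiples of $\pi$, we prove that the error angle of every noise waveform is at most its first-order value plus the summed magnitudes of the ac Stark phases of its Fourier components. Adding one spectral integral to the formula of Jiang, Scott, Friesen, and Saffman therefore gives an upper bound for noise of any strength and any statistics. The bound is attained up to a universal factor for every spectrum, and for long pulses we find the largest possible error with its exact asymptotic constant. For white noise, the error of a $\pi$ pulse never exceeds the perturbative value by more than 16%, while over $N$ Rabi cycles it can be larger by a factor that grows as $0.23\ln N$. We also treat servo bumps, intensity noise, and arbitrary multilevel gates.

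## I. Introduction

Optical gates on atomic qubits inherit the phase noise of the driving laser. This noise is normally characterized by its power spectral density, which fixes only second moments. A servo loop that rings weakly at all times and one that oscillates strongly in rare bursts can produce the same servo bump. In this paper we determine how large the gate error can be for a given spectrum.

The leading-order relation between spectrum and error is well established. Jiang *et al.* [1] derived it for Rabi gates from a perturbative master equation, and found that it fails for full rotations in quasistatic noise. Filter-function theory [2,3] and fidelity response theory [4] give the corresponding term for general pulses, with recent applications to trapped-ion entangling gates [5]. Higher orders have been treated by Magnus and cumulant expansions [2,6,7], and for Gaussian noise they can be bounded by integrals of the correlation function [8]. Deterministic bounds [9,10] are expressed through norms of the perturbation rather than its spectrum. Non-Gaussian noise has been described by measuring higher-order spectra [11,12]. To our knowledge, none of this work determines the largest error compatible with an ordinary spectrum.

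In this paper we show that all orders beyond the first are controlled by one explicit quadratic form in the noise, whose mean is fixed by the spectrum. This turns the main result of Ref. [1] into an inequality that needs neither weak noise nor Gaussian statistics. We then construct noise with any prescribed spectrum that nearly attains the inequality.

Several of our tools are known. The second-order error is the area of an error curve [13], and the holonomy of a loop is bounded by the curvature integrated over a spanning surface [14,15]. Bounding an area by a quadratic energy goes back to Douglas [16], and logarithmic losses are familiar in the area of orthogonal series [17]. The new step is a spanning surface adapted to the Rabi problem, which makes every coefficient in the bound sharp.

Section II defines the model. The bounds are derived in Sec. III and shown to be attained in Sec. IV. Specific noise sources are considered in Sec. V and general gates in Sec. VI. The results are summarized in Sec. VII, and two technical estimates are given in the appendices.

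## II. Laser Noise and Gate Error

### A. Noise Model

Let $\phi(t)$ be the laser phase and $S(f)$ the two-sided spectrum of the frequency fluctuations $\dot\phi/2\pi$. This means that

$$
\left\langle\Big|\int g\,d\phi\Big|^2\right\rangle=4\pi^2\int S(f)\,\Big|\int g(t)e^{-2\pi ift}dt\Big|^2df \tag{1}
$$

for piecewise smooth $g$ of bounded support, with the left side defined by integration by parts. Frequency integrals run over the real line. The spectrum is even, may contain $\delta$ functions, and satisfies $\int S/(1+f^2)\,df<\infty$.

Equation (1) is our only assumption about the noise. The phase may diffuse or jump, and its higher moments need not exist.

### B. Rabi Gates

We use the fluctuating frame of Ref. [1], with the drive along $z$:

$$
H/\hbar=\tfrac12\Omega_0\sigma_z+\tfrac12\dot\phi\,\sigma_x . \tag{2}
$$

The gate lasts for $T=2\pi N/\Omega_0$, where $N=1/2,1,3/2,\dots$. If $\phi$ is not differentiable, the propagator is defined by

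$$
U=e^{-i\phi(T)\sigma_x/2}\,U_L\,e^{i\phi(0)\sigma_x/2}, \tag{3}
$$

where $U_L$ is generated by $\tfrac12\Omega_0e^{i\phi\sigma_x/2}\sigma_ze^{-i\phi\sigma_x/2}$. This is the usual evolution under a drive with phase $\phi$.

Let $U_0$ be the ideal gate, and let $\theta\in[0,\pi]$ be the rotation angle of $W=U_0^\dagger U$. The error averaged over initial states and noise is

$$
\overline{\mathcal E}=\tfrac23\langle\sin^2(\theta/2)\rangle . \tag{4}
$$

We write $\mathcal W(S)$ for the supremum of $\overline{\mathcal E}$ over all noise with spectrum $S$.

The Fourier modes adapted to the gate are

$$
a_m=\int_0^Te^{2\pi imt/T}d\phi(t),\qquad m\in N+\mathbb Z . \tag{5}
$$

The modes $m=\pm N$ oscillate at the Rabi frequency, and we write $a=a_N$. With $\operatorname{sinc}x=\sin(\pi x)/\pi x$, Eq. (1) gives

$$
\langle|a_m|^2\rangle=4\pi^2T^2\int S(f)\operatorname{sinc}^2(fT-m)\,df . \tag{6}
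$$

To first order $\theta=|a|$, so the leading-order error is

$$
\overline{\mathcal E}_1=\frac{\langle|a|^2\rangle}{6}=\frac{2\pi^2T^2}{3}\int S(f)\operatorname{sinc}^2(fT-N)\,df . \tag{7}
$$

Folded onto positive frequencies, this is the main result of Ref. [1].

## III. Nonperturbative Bounds for Rabi Oscillations

We bound $\theta$ by deforming the noise waveform to zero, first its resonant component and then the remainder.

### A. Deformation of the Noise

For a real vector $\mathbf h$, let $\hat h=-\tfrac i2\mathbf h\cdot\boldsymbol\sigma$. The commutator $[\hat h,\hat y]$ then corresponds to $\mathbf h\times\mathbf y$. In the interaction picture,

$$
\partial_tW=\hat hW,\qquad \mathbf h=\dot\phi\,\mathbf n,\qquad \mathbf n=(\cos\Omega_0t,-\sin\Omega_0t,0).
$$

Defining $\mathbf p=\dot{\mathbf n}/\Omega_0$, we have $\dot{\mathbf p}=-\Omega_0\mathbf n$ and $\mathbf n\times\mathbf p=-\mathbf e_z$.

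The angle of $V^{-1}V'$ is a distance between rotations $V$ and $V'$, invariant under left and right multiplication. Propagators generated by fields $\mathbf h$ and $\mathbf h'$ lie within distance $\int|\mathbf h-\mathbf h'|\,dt$ of each other.

Now let $\mathbf h$ depend on a parameter $s$, and choose any smooth $\mathbf y(t,s)$ with $\mathbf y(T,s)=\mathbf y(0,s)$. Direct differentiation gives

$$
\partial_t\big[W^{-1}(\partial_sW-\hat yW)\big]=W^{-1}\hat FW,\qquad
\mathbf F=\partial_s\mathbf h-\partial_t\mathbf y+\mathbf h\times\mathbf y . \tag{8}
$$

Integrating over $t$, we find that at the end of the gate

$$
\partial_sW=[\hat y(0,s),W]+W\int_0^TW^{-1}\hat FW\,dt .
$$

The commutator only conjugates $W$, which does not change $\theta$. The last term moves $W$ at angular speed at most $\int|\mathbf F|\,dt$. The change of $\theta$ along the deformation therefore satisfies

$$
|\Delta\theta|\le\int ds\int_0^T|\mathbf F|\,dt . \tag{9}
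$$

This is the holonomy estimate of Refs. [14,15], applied on a cylinder.

For now we take $\dot\phi=T^{-1}\sum_ma_me^{-2\pi imt/T}$ to be a finite sum. We write $\dot\phi=\rho+\xi$, where $\rho$ contains the terms $m=\pm N$. Each mode acquires a factor $(-1)^{2N}$ over the time $T$, as do $\mathbf n$ and $\mathbf p$. All the fields $\mathbf y$ used in this section are consequently periodic.

### B. Resonant Component

Take $\mathbf h=(\xi+s\rho)\mathbf n$ for $0\le s\le1$, together with $\mathbf y=\mathbf y_0=-\dot\rho\,\mathbf n/2\Omega_0^2$. The cross product in Eq. (8) vanishes. Since $\ddot\rho=-\Omega_0^2\rho$, we obtain

$$
\mathbf F=\rho\,\mathbf n-\partial_t\mathbf y_0=\tfrac12\big(\rho\,\mathbf n+\dot\rho\,\mathbf p/\Omega_0\big)\equiv\mathbf c . \tag{10}
$$

The vector $\mathbf c$ is constant in time. The sinusoid $\rho$ has amplitude $2|a|/T$, so $|\mathbf c|=|a|/T$. Removing the resonant component thus changes $\theta$ by at most $|a|$, however large $\xi$ may be.

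### C. Off-Resonant Components

For a real function $v(t)$, define $\mathbf y[v]=v\,\mathbf p-\dot v\,\mathbf n/\Omega_0$. Then

$$
\partial_t\mathbf y[v]=-\frac{\ddot v+\Omega_0^2v}{\Omega_0}\,\mathbf n,\qquad
\mathbf n\times\mathbf y[v]=-v\,\mathbf e_z . \tag{11}
$$

On mode $m$, the operator $(\partial_t^2+\Omega_0^2)/\Omega_0$ has eigenvalue $\lambda_m=2\pi(N^2-m^2)/NT$. We damp each mode at the rate $|\lambda_m|$ by setting, for $s\ge0$,

$$
\begin{aligned}
\xi_s&=\frac1T\sum_{m\ne\pm N}a_m\,e^{-s|\lambda_m|}e^{-2\pi imt/T},\\
v_s&=\frac1T\sum_{m\ne\pm N}\operatorname{sgn}(\lambda_m)\,a_m\,e^{-s|\lambda_m|}e^{-2\pi imt/T}.
\end{aligned} \tag{12}
$$

Both functions are real. With $\mathbf h=\xi_s\mathbf n$ and $\mathbf y=\mathbf y[v_s]$, Eq. (11) gives $\partial_t\mathbf y=\partial_s\mathbf h$. Only the cross product survives in Eq. (8), and $\mathbf F=-\xi_sv_s\mathbf e_z$.

The functions $\xi_s$ and $v_s$ have the same $L^2$ norm. The Cauchy–Schwarz inequality therefore gives

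$$
\int_0^T|\mathbf F|\,dt\le\frac1T\sum_{m\ne\pm N}|a_m|^2e^{-2s|\lambda_m|}.
$$

The integral of the right side over $s\ge0$ is

$$
D=\frac N{4\pi}\sum_{m\ne\pm N}\frac{|a_m|^2}{|N^2-m^2|}. \tag{13}
$$

As $s\to\infty$, the noise and the error angle vanish. Combining the two deformations, we obtain

$$
\theta\le|a|+D . \tag{14}
$$

To remove the restriction to finite sums, integrate Eq. (5) by parts. The weights in Eq. (13) decay as $m^{-2}$, so $a$ and $D$ depend continuously on $\phi(0)$, $\phi(T)$, and $\phi\in L^2[0,T]$. By Eq. (3), so does $\theta$. Finite sums are dense in this topology, since smooth functions with prescribed endpoint values are dense in $L^2$. Equation (14) thus holds for every square-integrable phase, including Brownian paths and phase slips.

Each term of $D$ is the magnitude of the ac Stark phase that one mode imprints on the dressed states. No coefficient in Eq. (14) can be reduced at any $N$, because a weak tone in a single mode gives equality to leading order. For the resonant mode this is first-order perturbation theory, and for the others it follows from Eq. (22) below.

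### D. Gate Fidelity

Since $D$ is quadratic in the noise, its mean follows from Eq. (6):

$$
\overline D=\pi NT^2\int S(f)\,g_N(fT)\,df,\qquad
g_N(x)=\sum_{m\ne\pm N}\frac{\operatorname{sinc}^2(x-m)}{|N^2-m^2|}. \tag{15}
$$

Let $\Psi(\zeta)=\sin^2[\min(\zeta,\pi)/2]$ for $\zeta\ge0$. This function is nondecreasing, has slope at most $1/2$, and satisfies $\Psi(\zeta)\le\zeta^2/4$. Equation (14) then gives $\sin^2(\theta/2)\le|a|^2/4+D/2$. Averaging, we find

$$
\boxed{\;\overline{\mathcal E}\le\overline{\mathcal E}_1+\tfrac13\overline D\;} \tag{16}
$$

Equation (16), together with its converse in Sec. IV, is our main result. It holds for every $N$ and every noise process obeying Eq. (1).

A second form is stronger when $\overline D$ dominates. The least concave majorant of $\Psi$ is

$$
\Psi^*(\zeta)=\begin{cases}c_*\zeta,&\zeta\le\zeta_*,\\ \Psi(\zeta),&\zeta\ge\zeta_*,\end{cases} \tag{17}
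$$

where $\zeta_*\approx2.331$ solves $\tan(\zeta/2)=\zeta$ and $c_*=\tfrac12\sin\zeta_*\approx0.3623$. Equation (14) implies $\sin(\theta/2)\le|a|/2+\sqrt{\Psi(D)}$. The Minkowski and Jensen inequalities then give

$$
\sqrt{\overline{\mathcal E}}\le\sqrt{\overline{\mathcal E}_1}+\sqrt{\tfrac23\Psi^*(\overline D)} . \tag{18}
$$

### E. Gaussian Noise and the Quasistatic Limit

In Appendix A we derive a lower bound for every waveform:

$$
2\sin(\theta/2)\ge|a|-2D-\tfrac12|a|^2 . \tag{19}
$$

Suppose now that $\langle|a_m|^4\rangle\le\kappa\langle|a_m|^2\rangle^2$ for all $m$. Gaussian noise satisfies this with $\kappa=3$. Minkowski's inequality gives $\langle D^2\rangle\le\kappa\overline D^{\,2}$. Taking root mean squares in Eqs. (14) and (19), we obtain

$$
-\sqrt{\kappa/6}\,\big(2\overline D+3\overline{\mathcal E}_1\big)\le\sqrt{\overline{\mathcal E}}-\sqrt{\overline{\mathcal E}_1}\le\sqrt{\kappa/6}\;\overline D . \tag{20}
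$$

For bounded $\kappa$, the formula of Ref. [1] is therefore accurate whenever $\overline D\ll\overline{\mathcal E}_1^{1/2}\ll1$.

Equation (20) also covers the case in which that formula fails. For integer $N$ and static Gaussian noise of variance $2h_0f_c$, we have $\overline{\mathcal E}_1=0$ and $\overline D=8\pi^3Nh_0f_c/\Omega_0^2$. The upper bound becomes

$$
\overline{\mathcal E}\le\tfrac12\overline D^{\,2}=\frac{32\pi^6h_0^2f_c^2N^2}{\Omega_0^4}.
$$

This is exactly the leading term that Ref. [1] obtained from a separate quasistatic calculation.

## IV. Worst-Case Noise

We now construct noise that approaches these bounds. Below, $c$ and $C$ denote positive constants independent of $N$, $\Omega_0$, and $S$, and $X\asymp Y$ means $cY\le X\le CY$. We set $x=fT$ and $d=\big||x|-N\big|$.

We will need the product estimate

$$
\operatorname{dist}\big(e^Xe^Y,e^{X+Y}\big)\le\tfrac12\big\|[X,Y]\big\| \tag{21}
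$$

for anti-Hermitian $X$ and $Y$. It holds for the rotation angle and for any unitarily invariant norm, because the path $e^{-r(X+Y)}e^{rX}e^{rY}$ has speed $\|e^{rX}Ye^{-rX}-Y\|\le r\|[X,Y]\|$.

### A. A Single Tone

Let $\dot\phi=A\cos(\omega t+\chi)$, where $\omega=2\pi|f|\ne\Omega_0$ and $\chi$ is uniformly distributed. Set $\lambda=(\Omega_0^2-\omega^2)/\Omega_0$ and $\mathbf y=\mathbf y[-\dot\phi/\lambda]$, which need not be periodic. Equation (11) gives

$$
\dot{\mathbf y}=\mathbf h,\qquad
\mathbf h\times\mathbf y=\frac{\dot\phi^2}{\lambda}\,\mathbf e_z,\qquad
|\mathbf y|\le\epsilon\equiv\frac{A\max(\Omega_0,\omega)}{|\Omega_0^2-\omega^2|}.
$$

The operator $\tilde W=e^{-\hat y(t)}We^{\hat y(0)}$ has the generator

$$
\int_0^1r\,e^{-r\hat y}[\hat h,\hat y]\,e^{r\hat y}\,dr .
$$

Its field differs from $\tfrac12\mathbf h\times\mathbf y$ by at most $\tfrac13\epsilon|\mathbf h\times\mathbf y|$. Hence $\tilde W(T)$ lies within distance $\tfrac23\epsilon\zeta$ of a rotation about $\pm\mathbf e_z$ through the angle

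$$
\zeta=\frac1{2|\lambda|}\int_0^T\dot\phi^2dt .
$$

The error $W(T)$ is conjugate to $e^{-\hat y(0)}e^{\hat y(T)}\tilde W(T)$. The vector $\mathbf y(T)-\mathbf y(0)=\int\mathbf h\,dt$ lies in the $xy$ plane and has length $|a|\le2\epsilon$. By Eq. (21), the first two factors lie within distance $\tfrac12\epsilon|a|$ of the rotation through this vector. Composing rotations about perpendicular axes, we find

$$
|\theta-\theta'|\le\tfrac23\epsilon\zeta+\tfrac12\epsilon|a|,\qquad
\cos\frac{\theta'}2=\Big|\cos\frac\zeta2\,\cos\frac{|a|}2\Big|, \tag{22}
$$

with $\theta'\in[0,\pi]$. Writing $\bar\zeta$ for the average of $\zeta$ over $\chi$, we also have

$$
\begin{gathered}
\bar\zeta=\frac{N(AT)^2}{8\pi|N^2-x^2|},\qquad
|\zeta-\bar\zeta|\le\bar\zeta\,|\operatorname{sinc}2x|,\\
\epsilon^2=\frac{2\bar\zeta\max(N,|x|)^2}{\pi N|N^2-x^2|}\le\frac{2\bar\zeta}\pi\Big(\frac1N+\frac1d\Big).
\end{gathered} \tag{23}
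$$

For $d\ge1/2$, choose $A$ so that $\bar\zeta=1/16$. Then $\epsilon<0.4$ and $\theta'\ge\max(\zeta,|a|)$, so that $\theta\ge(1-7\epsilon/6)\theta'\ge\zeta/2$.

For $d<1/2$, including exact resonance, choose $AT=\eta$, a small absolute constant. The Dyson series gives $\theta=|a|+O(\eta^2)$ uniformly, while

$$
\langle|a|^2\rangle_\chi=\tfrac14\eta^2\big[\operatorname{sinc}^2(x-N)+\operatorname{sinc}^2(x+N)\big]\ge\eta^2/\pi^2 .
$$

In both cases we have found an amplitude for which

$$
\langle\sin^2(\theta/2)\rangle_\chi\ge c,\qquad
(AT)^{-2}\asymp w(d)\equiv\frac N{(1+d)(N+d)} . \tag{24}
$$

### B. Intermittent Tones

Choose a symmetric set of frequencies $E$ and an even amplitude function $A(f)$, and define

$$
q=\int_E\frac{8\pi^2S(f)}{A(f)^2}\,df .
$$

If $q\le1$, we draw one tone of amplitude $A(f)$, using the integrand as the distribution of $f$. With the remaining probability $1-q$ there is no noise. This process is strictly stationary, and its spectrum is $S$ restricted to $E$. If $q>1$, we divide the distribution by $q$. In either case the resulting spectrum $S'$ satisfies $S'\le S$.

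To obtain exactly the spectrum $S$, we use this process with probability $1-\delta$, and otherwise use Gaussian noise with spectrum $[S-(1-\delta)S']/\delta$. Letting $\delta\to0$ gives

$$
\mathcal W(S)\ge\tfrac23\min(1,q)\,\inf_{f\in E}\langle\sin^2(\theta/2)\rangle_\chi . \tag{25}
$$

Now let $E$ contain all frequencies and take the amplitudes of Eq. (24). Then $q\asymp\Lambda\equiv T^2\int S\,w(d)\,df$. Appendix B shows that $\overline{\mathcal E}_1+\overline D/3\le C\Lambda$. Together with Eq. (16) and $\overline{\mathcal E}\le2/3$, this proves that

$$
\boxed{\;\mathcal W(S)\asymp\min\big\{1,\ \overline{\mathcal E}_1+\tfrac13\overline D\big\}\asymp\min\{1,\Lambda\}\;} \tag{26}
$$

for every spectrum and every $N$.

The worst-case filter $w$ differs from the perturbative filter in two ways. It has no zeros, and for $1\ll d\ll N$ it decays as $1/d$ rather than $1/d^2$.

### C. Long Pulses

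Let $S=\mu S_0$, where $S_0$ is a fixed continuous spectrum that is not identically zero. We take $N\to\infty$ at fixed $\Omega_0$, and allow the strength $\mu>0$ to depend on $N$ in any way. Define

$$
E=\{f:\ |x|\ge K,\ d\ge K\},\qquad
\Theta=\pi NT^2\int_E\frac{S(f)\,df}{|N^2-x^2|}.
$$

Appendix B shows that $\overline D/\Theta\to1$ and $\overline{\mathcal E}_1/\Theta\to0$ when $N\to\infty$ is followed by $K\to\infty$. These ratios do not depend on $\mu$.

We give every tone the same mean Stark phase, $\bar\zeta=\min\{\pi,\max(\zeta_*,\Theta)\}$, so that $q=\Theta/\bar\zeta$. By Eq. (23), $\epsilon\to0$ and $\zeta-\bar\zeta\to0$ uniformly on $E$. Equations (22) and (25) then give

$$
\mathcal W\ge\tfrac23\min(1,\Theta/\bar\zeta)\big[\sin^2(\bar\zeta/2)-o(1)\big]=\tfrac23\Psi^*(\Theta)\,[1-o(1)] .
$$

The matching upper bound is Eq. (18) when $\overline D\le\pi$, and $\mathcal W\le2/3$ otherwise. Since $\Psi^*$ is increasing and concave, we may replace $\Theta$ by $\overline D$. We conclude that

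$$
\mathcal W(S)=\tfrac23\Psi^*(\overline D)\,[1+o(1)]\qquad(N\to\infty), \tag{27}
$$

uniformly in the noise strength. The constant $c_*$ in Eq. (18) is therefore optimal.

## V. Application to Laser Noise

### A. White Noise

For $S=h_0$, every mode has $\langle|a_m|^2\rangle=4\pi^2h_0T$. Let $H_n=\sum_{j=1}^n1/j$, with $H_0=0$. Partial fractions give

$$
\sum_{m\ne\pm N}\frac1{|N^2-m^2|}=\frac{H_{2N}+H_{2N-1}}N,\qquad
\overline D=\pi h_0T\,(H_{2N}+H_{2N-1}).
$$

Equation (16) becomes

$$
\overline{\mathcal E}\le\frac{4\pi^3h_0N}{3\Omega_0}\left[1+\frac{H_{2N}+H_{2N-1}}{2\pi}\right]. \tag{28}
$$

The prefactor is the result of Ref. [1]. The bracket is less than $1.16$ for a $\pi$ pulse and less than $1.40$ for a $2\pi$ pulse. For example, at $\Omega_0/2\pi=1$ MHz, a level $h_0\le26\ \mathrm{Hz^2/Hz}$ guarantees an average $\pi$-pulse error below $10^{-4}$ for any noise statistics. The perturbative requirement is $30\ \mathrm{Hz^2/Hz}$.

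For long pulses with $\overline D\le\zeta_*$, Eq. (27) gives

$$
\frac{\mathcal W}{\overline{\mathcal E}_1}=[1+o(1)]\,\frac{2c_*}\pi\ln N,\qquad \frac{2c_*}\pi\approx0.231 . \tag{29}
$$

No fixed multiple of the perturbative formula is therefore an upper bound for all $N$, however small $h_0$ is.

This conclusion persists for ergodic noise. We may join independent segments of length $L\gg T$ of the noise in Sec. IV, with a uniformly random time origin. The covariance is multiplied by $\max(0,1-|\tau|/L)$, so white noise stays white. The gate falls inside one segment with probability $1-T/L$.

### B. Servo Bump

A narrow bump of phase-noise power $s_g$ has the spectrum $S=\tfrac12s_gf_g^2[\delta(f-f_g)+\delta(f+f_g)]$. Reference [1] proposes suppressing it by choosing a Rabi frequency of $f_g/2$. For a $2\pi$ pulse this gives $x=2$, $\overline{\mathcal E}_1=0$, and $\overline D=4\pi s_g/3$.

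A tone at this frequency has $a=0$, $\zeta=\bar\zeta$, and $\epsilon^2=8\bar\zeta/3\pi$. Choosing $\bar\zeta=2/3$ gives $\theta\ge0.332$ from Eq. (22), and $q=2\pi s_g$. For $s_g\le0.15$, Eqs. (18) and (25) yield

$$
0.11\,s_g\le\mathcal W\le1.02\,s_g . \tag{30}
$$

For Gaussian noise, Eq. (20) instead gives $\overline{\mathcal E}\le8.8\,s_g^2$.

Consider the power $s_g=2.7\times10^{-4}$ reported in Ref. [1], treating the bump as narrow. The Gaussian error is below $7\times10^{-7}$, while the worst case lies between $2.9\times10^{-5}$ and $2.8\times10^{-4}$. The benefit of placing a bump at a filter zero thus depends on noise statistics that the spectrum does not reveal.

### C. Two-Photon Gates and Intensity Noise

After adiabatic elimination, the two-photon ladder of Ref. [1] has the form of Eq. (2), with $\phi=\phi_1+\phi_2$ and the two-photon Rabi frequency. Our results apply to this model with $S$ the spectrum of the summed frequency fluctuations. For uncorrelated lasers, both terms in Eq. (16) are additive.

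Intensity noise on a one-photon drive replaces $\Omega_0$ by $\Omega_0[1+\alpha(t)]$, where $\langle\alpha^2\rangle=\sigma_\alpha^2$. In Eq. (3), this changes $\theta$ by at most $\Omega_0\int_0^T|\alpha|\,dt$. Any of our upper bounds on $\overline{\mathcal E}^{1/2}$ therefore remains valid after adding $\sqrt{2/3}\,\pi N\sigma_\alpha$. This holds for arbitrary correlations between phase and intensity.

## VI. Arbitrary Pulses and Multilevel Gates

A bound of the same type, with constants that are not sharp, holds for any finite-dimensional Hamiltonian $H/\hbar=G(t)+\dot\phi\,Q$. Here $G$ is a bounded control Hamiltonian and $Q$ is, for example, the number of Rydberg excitations.

Let $\mathcal E$ be the infidelity averaged over the noise and over the pure states of a $k$-dimensional subspace. The case $k=1$ describes a specified initial state. For a time interval $I$, define

$$
M_I=\int_IB(t)\,d\phi(t),\qquad B=U_0^\dagger(t)\,Q\,U_0(t),\qquad M=M_{[0,T]} .
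$$

The prediction $\mathcal E_1$ of fidelity response theory [4] is the variance of $M$ in the initial state, averaged in the same way.

First suppose that $\dot\phi$ is integrable. Divide $[0,T]$ into $2^j$ equal intervals. As $j\to\infty$, the ordered product of the factors $e^{-iM_I}$ tends to $W$. We compare successive levels with Eq. (21), as in the sewing lemma [18], and obtain

$$
\|W-e^{-iM}\|_1\le\tfrac12\sum_I\big\|[M_{I'},M_{I''}]\big\|_1 . \tag{31}
$$

The sum runs over all dyadic subintervals $I$, including $[0,T]$, and $I'$ and $I''$ are the halves of $I$. The trace norm is denoted by $\|\cdot\|_1$ and the Hilbert–Schmidt norm by $\|\cdot\|_2$.

In any state, $1-|\langle\psi|e^{-iM}|\psi\rangle|^2$ is at most the variance of $M$. Replacing $e^{-iM}$ by $W$ changes this quantity by at most $2|\langle\psi|Z|\psi\rangle|$, where $Z=W-e^{-iM}$. By the singular value decomposition and the Cauchy–Schwarz inequality, the state average of $|\langle\psi|Z|\psi\rangle|$ is at most $\|Z\|_1/k$.

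Next let $t_I$ be the midpoint of $I$. For each half, write $M'=M_{I'}=P'+R'$ with $P'=B(t_I)\int_{I'}d\phi$, and similarly for $M''$. Since $P'$ and $P''$ commute,

$$
[M',M'']=[M',R'']+[R',P''] .
$$

Define $\|X\|_{\rm rms}=\langle\|X\|_2^2\rangle^{1/2}$. Using $\|[X,Y]\|_1\le2\|X\|_2\|Y\|_2$, we arrive at

$$
\begin{gathered}
\mathcal E\le\mathcal E_1+\frac1k\sum_I\Gamma_I,\\
\Gamma_I=2\min\big\{\|M'\|_{\rm rms}\|M''\|_{\rm rms},\ \|M'\|_{\rm rms}\|R''\|_{\rm rms}+\|R'\|_{\rm rms}\|P''\|_{\rm rms}\big\}.
\end{gathered} \tag{32}
$$

Every quantity on the right is determined by $S$ through Eq. (1) and is nondecreasing in $S$.

For a general phase, convolve $\phi$ with a narrow smooth probability density. This can only reduce the spectrum. As the width tends to zero, $W$ converges in probability by the analogue of Eq. (3). Equation (32) therefore holds for all noise obeying Eq. (1).

For white noise, set $\gamma=4\pi^2h_0$, $b=\|Q\|_2$, and $b'=\sup_t\|[G(t),Q]\|_2$. On a half of length $\ell$, the operators $M$ and $P$ have rms norm $b\sqrt{\gamma\ell}$, and $R$ has rms norm at most $b'\sqrt{\gamma\ell^3/3}$. Hence

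$$
\Gamma_I\le\gamma b^2|I|\min\Big\{1,\frac{b'|I|}{\sqrt3\,b}\Big\}.
$$

Summing over the levels gives

$$
\mathcal E\le\mathcal E_1+\frac{4\pi^2h_0Tb^2}k\left[2+\log_2\max\Big(1,\frac{b'T}{\sqrt3\,b}\Big)\right]. \tag{33}
$$

Detunings and Rydberg interactions commute with $Q$, so only the drive enters $b'$. Equation (29) shows that the logarithm cannot be removed.

## VII. Summary and Discussion

We have determined how the frequency-noise spectrum limits the error of Rabi gates when the strength and statistics of the noise are unrestricted. The central inequality is Eq. (14), which bounds the exact error angle by the first-order angle and a sum of Stark phases. It gives the error bound in Eq. (16). That bound is tight up to a universal factor by Eq. (26), and Eq. (27) gives the asymptotically exact worst case for long pulses.

For short pulses in white noise, these results turn the estimates of Ref. [1] into guarantees at little cost. For long pulses, or for noise placed at a zero of the filter function, the spectrum permits larger errors than perturbation theory predicts. By Eq. (20), a bound on the kurtosis of the modes is enough to exclude these cases when the noise is weak. Such a measurement would be a useful complement to self-heterodyne spectra.

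We have not found the exact value of $\mathcal W$ at finite $N$, and have not optimized the constants in Eq. (26). Whether Eq. (32) is tight for a given multilevel gate also remains open.

## Appendix A: Lower Bound on the Error Angle

We again take a finite Fourier sum; the general case follows by continuity. Apply the deformation of Eq. (12) while keeping the resonant component, so that $\mathbf h=(\rho+\xi_s)\mathbf n$ and $\mathbf F=-(\rho+\xi_s)v_s\mathbf e_z$. The angle changes by at most

$$
D+\|\rho\|\int_0^\infty\|v_s\|\,ds ,
$$

where the norms are in $L^2[0,T]$ and $\|\rho\|^2=2|a|^2/T$. Every nonresonant mode has $|\lambda_m|\ge2\pi/T$. The Cauchy–Schwarz inequality gives

$$
\Big(\int_0^\infty\|v_s\|\,ds\Big)^2\le\frac T{2\pi}\int_0^\infty e^{2\pi s/T}\|v_s\|^2ds\le\frac{TD}\pi .
$$

Removing $\xi$ therefore changes $\theta$ by at most $D+|a|\sqrt{2D/\pi}$.

Next take $\mathbf h=(1-s)\mathbf c+s\rho\,\mathbf n$ and $\mathbf y=\mathbf y_0$. By Eq. (10), $\mathbf F=(1-s)\,\mathbf c\times\mathbf y_0$. Since $|\mathbf y_0|\le|a|/2\pi N$, this deformation changes $\theta$ by at most $|a|^2/4\pi N\le|a|^2/2\pi$. The constant field $\mathbf c$ generates a rotation through $|a|$. Adding the two changes, we obtain

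$$
2\sin\frac\theta2\ge2\Big|\sin\frac{|a|}2\Big|-\Big(\sqrt D+\frac{|a|}{\sqrt{2\pi}}\Big)^2 .
$$

The first term is at least $|a|-|a|^2/2\pi$, and the square is at most $2D+|a|^2/\pi$. This proves Eq. (19).

## Appendix B: Estimates for the Spectral Kernel

The function $w(d)$ is decreasing and satisfies $w(d/2)\le4w(d)$. For $d\ge1/2$ we have

$$
\frac N{|N^2-x^2|}\asymp w(d)\asymp\frac{n}{d^2},\qquad n=\min(N,d).
$$

The numbers $d_m=\big||m|-N\big|$ are integers, and each value occurs at most four times. We also use $\sum_m\operatorname{sinc}^2(x-m)=1$.

**Uniform bound.** To prove $\overline{\mathcal E}_1+\overline D/3\le C\Lambda$, it suffices to show that

$$
\sum_mw(d_m)\operatorname{sinc}^2(x-m)\le Cw(d). \tag{B1}
$$

For $d\le1$ the sum is at most $1$, while $w(d)\ge1/6$. For $d>1$, the terms with $d_m\ge d/2$ contribute at most $4w(d)$. The other terms have $|x-m|>d/2$, so they contribute at most

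$$
\frac C{d^2}\sum_{0\le j<d/2}w(j)\le\frac{C\ln(2+n)}{d^2}\le Cw(d)\,\frac{\ln(2+n)}{n}. \tag{B2}
$$

Here we used $w(j)\le\min\{1/(1+j),\,N/j^2\}$. Since $n\ge1/2$, Eq. (B1) follows.

**Far from resonance.** Suppose that $n\ge K\gg1$. The modes with $|m-x|\le\sqrt K$ carry a fraction $1-O(K^{-1/2})$ of the $\operatorname{sinc}^2$ weight. For these modes,

$$
|N^2-m^2|=\big[1+O(K^{-1/2})\big]\,|N^2-x^2| .
$$

The remaining modes with $d_m\ge d/2$ contribute $O(K^{-1/2})\,w(d)$ to $Ng_N(x)$, and those with $d_m<d/2$ are bounded by Eq. (B2). Hence, uniformly in $x$ and $N$,

$$
g_N(x)=\frac{1+O(K^{-1/2})}{|N^2-x^2|},\qquad
\operatorname{sinc}^2(x\pm N)\le\frac1{\pi^2d^2}\le\frac{C}{K}\,w(d). \tag{B3}
$$

**Excluded bands.** Fix $S_0$, $\Omega_0$, and $K$ as in Sec. IV C, and let $N\to\infty$. In this paragraph constants may depend on these fixed quantities. The integral $\int S_0w\,df$ is at least $c/N$. If $S_0(\Omega_0/2\pi)>0$, it is at least $c\,(\ln N)/N$.

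The band $|x|<K$ contributes $O(N^{-2})$ to this integral. The bands $d<K$ contribute $O(1/N)$, and by continuity they contribute $o(1/N)$ if $S_0(\Omega_0/2\pi)=0$. In either case the complement of $E$ contributes a vanishing fraction of $\Lambda$.

By Eq. (B1), its contributions to $\overline D$ and $\overline{\mathcal E}_1$ are then $o(\Theta)$. Applying Eq. (B3) on $E$ and letting $K\to\infty$, we obtain $\overline D/\Theta\to1$ and $\overline{\mathcal E}_1/\Theta\to0$.
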